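# Sharp uncertainty principles for short–time Fourier transforms with a random window, and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite Abelian group and let $g$ be a single random unit vector in $\mathbb C^G$. We show that with high probability, and simultaneously for all signals $f$, the values of the short–time Fourier transform $V_gf$ are approximately distributed as an explicit mixture of Gaussians of equal variance. The error tends to zero as $|2G|\to\infty$. This condition covers cyclic groups and groups of odd order, and it is necessary. We deduce asymptotically exact bounds for the energy of $V_gf$ on a set of given density. As applications, we obtain Gabor frames that are numerically robust to every erasure rate below one, and we determine the exact fraction, $0.239\ldots$, of arbitrarily corrupted Gabor coefficients that $\ell^1$-minimization can correct.

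## 1 Introduction

Uncertainty principles limit how unevenly a signal can be spread over time and frequency. On a finite Abelian group of order $n$, a short–time Fourier transform has $n^2$ values, and one may ask how many of them can vanish and how many can be small. The first question decides whether a signal is determined by part of its Gabor coefficients. The second decides whether it can be recovered from them in the presence of noise.

Krahmer, Pfander and Rashkov [KPR08] studied the first question. Building on [LPW05], they showed that for prime $n$ and almost every window, the transform of a nonzero signal has fewer zeros than the signal has nonzero entries. Such Gabor frames are maximally robust to erasures. Malikiosis proved that maximally robust Gabor frames exist on all cyclic groups [Mal15] and on no others [Mal18]. These results are algebraic and do not give frame bounds that are independent of the dimension.

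Much less is known about the second question. Fickus and Mixon [FM12] call a frame *numerically* erasure-robust if it stays well conditioned when any set of a given proportion of its vectors is removed. Frames with independent Gaussian vectors have this property for every proportion below one [Wan18]. For Gabor frames, the best result we know is due to Salanevich and Strachan [SS25]: in prime dimension, the Alltop window tolerates every proportion below one half. For random windows, Pfander and Salanevich [PS19] bounded the number of small coefficients of a *fixed* signal and pointed out the need for bounds valid for all signals. Salanevich [Sal19] investigated such uniform bounds numerically.

The difficulty is that a window contains only as many random numbers as a signal has coordinates. A union bound over all signals works when many independent masks are available [CN22], but it fails for one window. Its natural conclusion is even false. The coefficients of a fixed signal look like complex Gaussians, whereas those of the reflected window are real up to known phase factors.

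Our aim is to determine the distribution of the coefficients for all signals at once. We show that correlation with time–frequency shifts of the reflected window is asymptotically the only feature of a signal that affects this distribution (Theorem 3.2). Every signal gives a mixture of Gaussians of the same variance, and the real and the circular Gaussian are the two extremes. For example, the least share of the energy that a set of density $\delta$ can carry converges to an explicit number $\ell(\delta)\ge\pi\delta^3/6$ (Corollary 3.3). Our error term is only a negative power of a logarithm, so the results concern fixed densities and large groups.

It follows that Gabor frames with a random window are numerically robust to every erasure rate below one, and we characterize the sequences of groups on which this holds. Robust Gabor frames of bounded redundancy exist as well. In addition, $\ell^1$-decoding of Gabor coefficients has exactly the threshold that Dwork, McSherry and Talwar [DMT07] found for real Gaussian matrices.

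Section 2 fixes notation. Section 3 states the main theorem and derives the uncertainty principles, and Section 4 proves the theorem. Section 5 treats erasures and errors. Technical lemmas are proved in the appendix.

## 2 Background and Notation

Throughout, $G$ is a finite Abelian group and
$$n=|G|,\qquad \Gamma=G\times\widehat G,\qquad q=|2G|=|\{x+x:x\in G\}|.$$
Thus $q\ge n/2$ if $G$ is cyclic, and $q=n$ if $n$ is odd. The letters $C,c$ denote positive absolute constants that may change from line to line.

Inner products are linear in the first argument. The norms $\|\cdot\|_p$ refer to counting measure, $\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_0$ is the size of the support. We write $\operatorname{Av}$ for the average over $\lambda\in\Gamma$, unless another variable is indicated, and $\|b\|_{L^2}^2=\operatorname{Av}|b|^2$.

### 2.1 Short–time Fourier transforms and reflections

For $\lambda=(x,\xi)\in\Gamma$ let $\pi(\lambda)g(t)=\xi(t)g(t-x)$. The short–time Fourier transform with window $g$ is $V_gf(\lambda)=\langle f,\pi(\lambda)g\rangle$. Fix numbers $\omega_\lambda$ with $\omega_\lambda^2=\overline{\xi(x)}$ and $\omega_0=1$, and set
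$$U_\lambda=\omega_\lambda\pi(\lambda),\qquad Z_\lambda(f,g)=\sqrt n\,\langle f,U_\lambda g\rangle .$$
Then $|Z_\lambda(f,g)|=\sqrt n\,|V_gf(\lambda)|$. The full Gabor system is a tight frame, which reads
$$\operatorname{Av}|Z_\lambda(f,g)|^2=\|f\|^2\|g\|^2.\tag{1}$$

The characters of $\Gamma$ are $\chi_\mu(\lambda)=\xi(y)\overline{\eta(x)}$, where $\mu=(y,\eta)\in\Gamma$. We put $\widehat b(\mu)=\operatorname{Av}b\chi_\mu$, so that $\sum_\mu|\widehat b(\mu)|^2=\|b\|_{L^2}^2$.

Let $Pf(t)=f(-t)$ and $R_\mu=U_\mu P$. Direct computation gives
$$U_\lambda^*=PU_\lambda P,\qquad U_\lambda U_\mu U_\lambda^*=\chi_\mu(\lambda)U_\mu,\qquad U_\lambda R_\mu U_\lambda=\chi_\mu(\lambda)R_\mu .\tag{2}$$
In particular, $R_\mu$ is self-adjoint. When the window $g$ is understood, we write
$$w_\mu(f)=\langle f,R_\mu g\rangle .$$

Both $\{n^{-1/2}U_\mu\}$ and $\{n^{-1/2}R_\mu\}$ are orthonormal bases for the Hilbert–Schmidt inner product. Hence $gg^*=\frac1n\sum_\mu\langle g,U_\mu g\rangle U_\mu$ and $gf^*=\frac1n\sum_\mu\overline{w_\mu(f)}R_\mu$. With (2) we obtain, for all $b\in\mathbb C^\Gamma$ and $h\in\mathbb C^G$,
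$$n\operatorname{Av}b(\lambda)\langle h,U_\lambda g\rangle U_\lambda g=\sum_\mu\widehat b(\mu)\langle g,U_\mu g\rangle U_\mu h,\tag{3}$$
$$n\operatorname{Av}b(\lambda)\langle U_\lambda h,f\rangle U_\lambda g=\sum_\mu\widehat b(\mu)\overline{w_\mu(f)}\,R_\mu h.\tag{4}$$

### 2.2 Gaussian measures and random windows

For $s,\zeta\in\mathbb C$ let $e_s(\zeta)=\exp(i(\bar s\zeta+s\bar\zeta))$. For $|\rho|\le1$ let $\gamma_\rho$ be the law of the centered Gaussian $Y\in\mathbb C$ with $\mathbb E|Y|^2=1$ and $\mathbb EY^2=\rho$. Equivalently,
$$\int e_s\,d\gamma_\rho=\exp\big(-|s|^2-\operatorname{Re}(\bar s^2\rho)\big).$$
So $\gamma_0$ is the standard complex and $\gamma_1$ the standard real Gaussian law. Throughout, $X$ and $X'$ are independent standard real Gaussians. If $Y\sim\gamma_\rho$, then $|Y|^2$ has the law of
$$\theta X^2+(1-\theta)X'^2,\qquad \theta=\tfrac12(1+|\rho|).\tag{5}$$

A *standard Gaussian vector* in $\mathbb C^G$ has independent entries with law $\gamma_0$. The Wasserstein distance $W_2(\nu,\nu')$ is the minimum of $(\mathbb E|Z-Y|^2)^{1/2}$ over all couplings $Z\sim\nu$, $Y\sim\nu'$.

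A *random window* is a vector $g$ distributed uniformly on the unit sphere of $\mathbb C^G$. Lévy's inequality [Ver18, Section 5.1] states that every $L$-Lipschitz function $\Phi$ on this sphere satisfies
$$\mathbb P\big(|\Phi(g)-\mathbb E\Phi(g)|>Lt\big)\le Ce^{-cnt^2}.\tag{6}$$

**Lemma 2.1.** *There is an absolute constant $C_0$ such that, with probability at least $1-Ce^{-c\sqrt n}$, a random window satisfies*
$$\max_{\mu\ne0}|V_gg(\mu)|\le n^{-1/4},\qquad \|V_gg\|_4\le C_0 .$$

We call a unit vector with these two properties *flat*. Since $|\langle R_\mu g,R_{\mu'}g\rangle|=|V_gg(\mu-\mu')|$, Gershgorin's theorem gives, for flat $g$ and every $S\subseteq\Gamma$,
$$\sum_{\mu\in S}|w_\mu(f)|^2\le(1+|S|n^{-1/4})\|f\|^2 .\tag{7}$$

## 3 Uncertainty principles for short–time Fourier transforms with a random window

### 3.1 Groups with many elements of order two

We begin with an obstruction that applies to every window. It is a variant of the argument for the Klein group in [Mal18].

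**Proposition 3.1.** *For every $g\ne0$ and $f=\overline{Pg}$, the transform $V_gf$ vanishes on a set of density $\frac1{2q}-\frac1{2n}$ in $\Gamma$.*

*Proof.* We have $\overline{V_gf(x,\xi)}=\sum_tg(-t)g(t-x)\xi(t)$. If $\xi$ has order two, the substitution $t\mapsto x-t$ gives $V_gf(x,\xi)=\xi(x)V_gf(x,\xi)$. There are $n/q-1$ such characters, and each equals $-1$ at $n/2$ points. $\square$

Suppose $q$ stays bounded while $n\to\infty$. Then a fixed positive fraction of the values can vanish, so their distribution cannot approach the mixtures of the $\gamma_\rho$. The next theorem shows that there is no other obstruction.

### 3.2 Groups with few elements of order two

Let $\nu_f$ be the law of $Z_\lambda(f,g)$ when $\lambda$ is uniform on $\Gamma$. Set
$$\tau=q^{-1/20},\qquad S(f)=\{\mu\in\Gamma:|w_\mu(f)|>\tau\},$$
and let $\rho_f(\lambda)$ be the point of the closed unit disc nearest to
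$$\sum_{\mu\in S(f)}w_\mu(f)^2\,\overline{\chi_\mu(\lambda)} .$$
Our main result is

**Theorem 3.2.** *There are absolute constants $q_0,C,c>0$ with the following property. If $q\ge q_0$, then with probability at least $1-Ce^{-c\sqrt n}$ a random window $g$ is flat and satisfies*
$$W_2\big(\nu_f,\ \operatorname{Av}\gamma_{\rho_f(\lambda)}\big)\le\varepsilon:=C(\log q)^{-1/640}\qquad\text{for all unit vectors }f\in\mathbb C^G .$$

From now on $q\ge q_0$, where $q_0$ is sufficiently large. We call a window *good* if it satisfies the conclusion of the theorem. For a good window, two signals represent the extremes.

- For $f=Pg$, flatness gives $S(f)=\{0\}$ and $\rho_f\equiv1$. So $\nu_f$ is close to the real Gaussian law.
- For the unit impulse $f=\delta_0$, we have $|w_\mu(f)|^2\le\|g\|_\infty^2\le\frac1n\sum_\xi|V_gg(0,\xi)|\le\tau^2$. So $\rho_f\equiv0$, and $\nu_f$ is close to the complex Gaussian law.

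Define $t_\alpha$ by $\mathbb P(|X|\le t_\alpha)=\alpha$, and put
$$\ell(\delta)=\int_0^\delta t_\alpha^2\,d\alpha=\mathbb E\big[X^2;\,|X|\le t_\delta\big].$$
Since $t_\alpha\ge\alpha\sqrt{\pi/2}$, we have $\ell(\delta)\ge\pi\delta^3/6$, with asymptotic equality as $\delta\to0$.

**Corollary 3.3.** *Let $g$ be good. For every unit vector $f$ and every $\Lambda\subseteq\Gamma$ with $|\Lambda|=\delta n^2$,*
$$\ell(\delta)-2\varepsilon\ \le\ \frac{\sum_{\lambda\in\Lambda}|V_gf(\lambda)|^2}{\|V_gf\|_2^2}\ \le\ 1-\ell(1-\delta)+2\varepsilon .$$
*For each cardinality, both bounds are attained up to $4\varepsilon$ by $f=Pg$ and suitable sets $\Lambda$.*

*Proof.* For an integrable random variable $A\ge0$, the integral of its quantile function over $[0,\delta]$ equals
$$\ell_A(\delta)=\sup_{t\ge0}\big(\delta t-\mathbb E(t-A)_+\big).$$
We have $\ell_{X^2}=\ell$. For $Z\sim\nu_f$, the number $\ell_{|Z|^2}(\delta)$ is the minimum of the displayed quotient over all $\Lambda$ of the given size.

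Couple $Z$ optimally with $Y\sim\operatorname{Av}\gamma_{\rho_f(\lambda)}$. Then $\mathbb E\big||Z|^2-|Y|^2\big|\le2\varepsilon$. By (5) and convexity,
$$\mathbb E(t-|Z|^2)_+\le\mathbb E(t-|Y|^2)_++2\varepsilon\le\mathbb E(t-X^2)_++2\varepsilon .\tag{8}$$
This proves the lower bound. For $f=Pg$ we have $Y\sim\gamma_1$, and so $|\ell_{|Z|^2}-\ell|\le2\varepsilon$. The statements about the upper bound follow by taking complements. $\square$

In particular, for all unit vectors $f$, the set where $|V_gf|\le t/\sqrt n$ has density at most $2t+2\varepsilon^{1/3}$. We also obtain the exact range of the $\ell^1$-norm.

**Corollary 3.4.** *Let $g$ be good. Every unit vector $f$ satisfies*
$$\sqrt{2/\pi}-\varepsilon\le n^{-3/2}\|V_gf\|_1\le\sqrt\pi/2+\varepsilon .$$
*The two constants are attained up to $\varepsilon$ by $Pg$ and $\delta_0$, respectively.*

*Proof.* The function $\theta\mapsto\mathbb E(\theta X^2+(1-\theta)X'^2)^{1/2}$ is concave and symmetric about $\frac12$. Its values at $1$ and $\frac12$ are $\sqrt{2/\pi}$ and $\sqrt\pi/2$. $\square$

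## 4 The distribution of the values of short–time Fourier transforms

For $Y\sim\gamma_\rho$, Gaussian integration by parts gives Stein's identity
$$\mathbb E\,e_s(Y)\big(\bar Y-i\bar s-is\bar\rho\big)=0 .$$
We encode the failure of this identity for $\nu_f$ in a vector $v\in\mathbb C^G$. The main step shows that $v$ can almost be recovered from very noisy copies of $f$ and $g$. Such copies carry only $o(n)$ bits of information, so all the vectors $v$ lie near one deterministic set of $e^{o(n)}$ points. We then split $f$ into a part almost orthogonal to this set, for which Stein's identity holds, and a part simple enough for a union bound.

Several ingredients have precedents.

- Decoding from a heavily degraded input appears in [KT00], and Gaussian smoothing is used for entropy bounds in [Lat06].
- The passage from probabilities to covering numbers follows the proof of the dual Sudakov inequality [LT91].
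- Gradients of low complexity are the theme of [CD16, Eld18].
- The two correction terms in (9) below resemble the Onsager term of [BM11].
- The splitting of $f$ is a weak regularity argument as in [FK99].

### 4.1 A covering estimate

Set
$$\sigma=(\log q)^{1/5},\qquad k=4\tau^{-2}=4q^{1/10}.$$
A *parameter* is a triple $(s,a,S)$ such that

- $s\in\mathbb C$ and $|s|\le\sigma^{1/4}$;
- $a=e^{-Q}$, where $Q\ge0$ is a linear combination of at most $2k+1$ characters of $\Gamma$ with coefficients of modulus at most $\sigma$;
- $S\subseteq\Gamma$ and $|S|\le k$.

By discretizing $s$ and the coefficients, we find a set $\mathcal P$ of at most $e^{Ck\log n}\le e^{n/\sigma^2}$ parameters with the following property. For every parameter $(s,a,S)$ there is $(s',a',S)\in\mathcal P$ with $|s-s'|\le\sigma^{-2}$ and $\|a-a'\|_\infty\le\sigma^{-2}$.

A pair $(f,g)$ is *admissible* for $(s,a,S)$ if $g$ is flat, $\|f\|\le1$ and $S(f)\subseteq S$. For such a pair we put $b(\lambda)=a(\lambda)e_s(Z_\lambda(f,g))$ and
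$$v=\sqrt n\operatorname{Av}b(\lambda)U_\lambda g-i\bar s\,\widehat b(0)f-is\,Bg,\qquad B=\sum_{\mu\in S}\widehat b(\mu)\overline{w_\mu(f)}R_\mu .\tag{9}$$
By (1) and duality, the first term has norm at most $\|b\|_{L^2}$. By (7), $\|Bg\|\le\sqrt2\,\|b\|_{L^2}$. Therefore
$$\|v\|\le(1+3|s|)\|b\|_{L^2}\le\sigma .\tag{10}$$

**Proposition 4.1.** *There is a set $\mathcal N\subset\mathbb C^G$, depending only on $G$, with $|\mathcal N|\le e^{6n/\sigma^2}$ and such that $\operatorname{dist}(v,\mathcal N)\le5/\sigma$ for all parameters and all admissible pairs.*

The proof uses the following lemma, which is proved in the appendix.

**Lemma 4.2.** *Let $g$ be flat, $u\in\mathbb C^G$ and $\|b\|_\infty\le1$. For a standard Gaussian vector $z$ put $\mathcal E_\lambda=\exp\big(2i\operatorname{Re}\langle z,U_\lambda u\rangle+\|u\|^2\big)$. Then*

1. $\mathbb E\,|\operatorname{Av}b\,(\mathcal E_\lambda-1)|^2\le e^{2\|u\|^2}n^{-1/2}$;
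2. $\mathbb E\,\big\|\sqrt n\operatorname{Av}b\,\big(\mathcal E_\lambda-1-i\langle z,U_\lambda u\rangle\big)U_\lambda g\big\|^2\le Ce^{2\|u\|^2}q^{-1/4}$;
3. $\mathbb E\operatorname{dist}\big(\operatorname{Av}b\,\mathcal E_\lambda U_\lambda^*z,\ \mathbb Cu\big)^2\le(1+\|u\|^2)e^{2\|u\|^2}n^{-1}$.

*Proof of Proposition 4.1.* Fix a parameter $(s,a,S)$. For arbitrary $f',g'\in\mathbb C^G$ define
$$F(f',g')=\sqrt n\operatorname{Av}a\,e_s(Z_\lambda(f',g'))\,U_\lambda g',$$
$$L(f',g')=\operatorname{span}\{F(f',g'),\ f',\ R_\mu g'\ (\mu\in S)\}.$$
Let $(f,g)$ be admissible, let $z,z'$ be independent standard Gaussian vectors, and take
$$f'=f+\sigma z/\sqrt n,\qquad g'=g+\sigma z'/\sqrt n .$$
We first prove that
$$\mathbb P\big(\operatorname{dist}(v,L(f',g'))\le1/\sigma\big)\ge\tfrac12 .\tag{11}$$

Below, $o(1)$ refers to $q\to\infty$ and is uniform in $G$ and in all other data. For random vectors, $\approx$ means that the difference has norm at most $\tau q^{o(1)}$ with probability $1-o(1)$. By Markov's inequality, this holds whenever the difference has mean square at most $q^{-1/4+o(1)}$. Since $|s|^2\sigma^4\le(\log q)^{9/10}$, all factors $e^{C|s|^2\sigma^4}$ and all fixed powers of $\sigma$ are $q^{o(1)}$. The symbol $w_\mu$ always refers to the window $g$.

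*Step 1: noise in the signal.* Apply Lemma 4.2 with $u=\sigma sg$, and set $b'=b\,\mathcal E$. Then $\|b'\|_\infty\le q^{o(1)}$, and $b'$ is a positive constant times $a\,e_s(Z_\lambda(f',g))$. Part 2 of the lemma and (3) give
$$\sqrt n\operatorname{Av}b'U_\lambda g\approx F(f,g)+i\bar s\sum_\mu\widehat b(\mu)\langle g,U_\mu g\rangle U_\mu(f'-f).$$
The terms with $\mu\ne0$ together have mean square
$$|s|^2\sigma^2\sum_{\mu\ne0}|\widehat b(\mu)|^2|V_gg(\mu)|^2\le|s|^2\sigma^2n^{-1/2}.$$
Hence
$$\sqrt n\operatorname{Av}b'U_\lambda g\approx F(f,g)+i\bar s\,\widehat b(0)(f'-f).\tag{12}$$

Next, with probability $1-o(1)$ we have $\|f'\|\le2\sigma$ and
$$\sum_\mu\Big|\widehat{b'}(\mu)\overline{w_\mu(f')}-1_S(\mu)\widehat b(\mu)\overline{w_\mu(f)}\Big|^2\le\tau^2q^{o(1)} .\tag{13}$$
To see (13), write each difference as
$$\widehat{b'}(\mu)\,\overline{\big(w_\mu(f')-1_S(\mu)w_\mu(f)\big)}+1_S(\mu)\big(\widehat{b'}(\mu)-\widehat b(\mu)\big)\overline{w_\mu(f)} .$$
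Each $w_\mu(f'-f)$ is a complex Gaussian of variance $\sigma^2/n$. So with probability $1-o(1)$, all of them have modulus at most $\tau$. Since $S(f)\subseteq S$, the first summand then has $\ell^2$-norm at most $2\tau\|b'\|_\infty$. By part 1 of the lemma, applied to $b\chi_\mu$, the squared $\ell^2$-norm of the second summand has mean at most $kn^{-1/2}q^{o(1)}\le q^{-2/5+o(1)}$. This proves (13).

*Step 2: noise in the window.* Condition on a value of $z$ for which (13) holds and $\|f'\|\le2\sigma$. Apply Lemma 4.2 to $b'/\|b'\|_\infty$, the standard Gaussian vector $Pz'$, and $u=\sigma\bar sPf'$. Call the resulting factors $\mathcal E'_\lambda$. By (2),
$$\langle Pz',U_\lambda u\rangle=\sigma s\langle U_\lambda z',f'\rangle .$$
Thus $b'\mathcal E'=\kappa\,a\,e_s(Z_\lambda(f',g'))$ for a number $\kappa>0$ independent of $\lambda$, and
$$\kappa F(f',g')=\sqrt n\operatorname{Av}b'\mathcal E'_\lambda U_\lambda g+\sigma P\operatorname{Av}b'\mathcal E'_\lambda U_\lambda^*Pz' .$$
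By part 3 of the lemma, the second term is $\approx\beta f'$ for some random scalar $\beta$. For the first term, part 2 and (4) give
$$\sqrt n\operatorname{Av}b'\mathcal E'_\lambda U_\lambda g\approx\sqrt n\operatorname{Av}b'U_\lambda g+is\sum_\mu\widehat{b'}(\mu)\overline{w_\mu(f')}R_\mu(g'-g).$$
For fixed coefficients $d_\mu$ we have $\mathbb E\|\sum_\mu d_\mu R_\mu(g'-g)\|^2=\sigma^2\sum_\mu|d_\mu|^2$. So by (13), the last sum is $\approx B(g'-g)$. Combining this with (12) and (9), we obtain
$$v\approx\kappa F(f',g')-\big(i\bar s\,\widehat b(0)+\beta\big)f'-is\,Bg' .$$
The right side lies in $L(f',g')$, and $\tau q^{o(1)}\le1/\sigma$ for large $q$. This proves (11).

*Step 3: counting.* Let $v_1,\dots,v_N$ come from admissible pairs $p_1,\dots,p_N$ and have mutual distances greater than $4/\sigma$. Consider the Borel sets
$$D_j=\{y\in\mathbb C^G\times\mathbb C^G:\operatorname{dist}(v_j,L(y))\le1/\sigma\}.$$
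Let $\mathbb P_p$ be the law of $p+\sigma(z,z')/\sqrt n$. Then
$$\int(d\mathbb P_p/d\mathbb P_0)^2\,d\mathbb P_0=e^{2n\|p\|^2/\sigma^2}.$$
Since $\|p_j\|^2\le2$, the Cauchy–Schwarz inequality and (11) give $\mathbb P_0(D_j)\ge\frac14e^{-4n/\sigma^2}$.

Now fix $y$, and project the vectors $v_j$ with $y\in D_j$ onto $L(y)$. The projections have mutual distances greater than $2/\sigma$. By (10) they lie in a ball of radius $\sigma$ and real dimension at most $2k+4$. Comparing volumes, we see that $y$ belongs to at most $(1+\sigma^2)^{2k+4}$ of the sets $D_j$. Integration with respect to $\mathbb P_0$ yields
$$N\le4e^{4n/\sigma^2}(1+\sigma^2)^{2k+4}\le e^{5n/\sigma^2}.$$

For each parameter in $\mathcal P$ choose a maximal family $v_1,\dots,v_N$ as above, and let $\mathcal N$ be the union of these families. Replacing an arbitrary parameter by its neighbor in $\mathcal P$ preserves admissibility and, by (1), changes $b$ by at most $3\sigma^{-2}$ in $L^2$. The vector (9) is linear in $b$. So the estimates leading to (10) show that $v$ changes by at most $3\sigma^{-2}(2+3\sigma^{1/4})\le1/\sigma$. $\square$

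### 4.2 Proof of the main theorem

Let $\mathcal M$ be the union of the unit balls of all subspaces spanned by at most $\sigma$ elements of $\mathcal N$. This set does not depend on the window, and it is small enough for a union bound.

**Proposition 4.3.** *With probability at least $1-Ce^{-n/\sigma}$, a random window $g$ satisfies*
$$\Big|\operatorname{Av}a\,\big(e_s(Z_\lambda(m,g))-e^{-|s|^2\|m\|^2}\big)\Big|\le C(1+|s|)\sigma^{-1/2},\tag{14}$$
$$\max_\mu|w_\mu(m)|\le C\sigma^{-1/2}\tag{15}$$
*for all $m\in\mathcal M$ and all parameters $(s,a,S)$.*

*Proof.* Fix $m,s,a$. By (1), the average in (14) is a $2|s|$-Lipschitz function of $g\in\mathbb C^G$. Its mean is zero if $g$ is replaced by $z/\sqrt n$, with $z$ standard Gaussian. We may take $g=z/\|z\|$, and then
$$\mathbb E\|g-z/\sqrt n\|\le\mathbb E\big|1-\|z\|^2/n\big|\le n^{-1/2}.$$
So its mean on the sphere has modulus at most $2|s|n^{-1/2}$. Likewise, $w_\mu(m)$ is $1$-Lipschitz in $g$ and has mean zero.

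The set $\mathcal M$ has a $\sigma^{-1}$-net with at most $(|\mathcal N|+1)^\sigma(3\sigma)^{2\sigma}\le e^{7n/\sigma}$ points. Apply (6) with $t=C\sigma^{-1/2}$ and a sufficiently large $C$ to all points of this net, all parameters in $\mathcal P$, and all $\mu$. By (1), passing to arbitrary $m$ and arbitrary parameters changes the left side of (14) by at most $3|s|/\sigma+5/\sigma^2$. It changes the left side of (15) by at most $1/\sigma$. $\square$

**Lemma 4.4.** *Let $\nu$ be a probability measure on $\mathbb C$ with second moment $1$, let $\nu'$ be a mixture of measures $\gamma_\rho$, and let $0<\vartheta\le1$. If*
$$\Big|\int e_s\,d\nu-\int e_s\,d\nu'\Big|\le\vartheta(1+|s|)^2\quad\text{for all }s\in\mathbb C,$$
*then $W_2(\nu,\nu')\le C\vartheta^{1/64}$.*

*Proof of Theorem 3.2.* By Lemma 2.1 and Proposition 4.3, we may assume that $g$ is flat and satisfies (14) and (15). Fix a unit vector $f$, and abbreviate $Z(\cdot)=Z_\lambda(\cdot\,,g)$.

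*Splitting the signal.* Start with the subspace $H=\{0\}$. At each stage let $m$ be the orthogonal projection of $f$ onto $H$, and let $h=f-m$. If some $u\in\mathcal N$ satisfies $|\langle u,h\rangle|>\sigma^{-1/2}\|u\|$, adjoin $u$ to $H$. This lowers $\|h\|^2$ by more than $1/\sigma$, so the process stops after at most $\sigma$ steps.

We obtain $f=m+h$ with $m\in\mathcal M$ and $m\perp h$. By Proposition 4.1 and (10), every vector (9) satisfies
$$|\langle v,h\rangle|\le C(1+|s|)\sigma^{-1/2}.\tag{16}$$

Let $S=S(f)\cup S(m)$. Since $n^{-1/4}\le\tau^2/2$, inequality (7) shows that $S(f)$ and $S(m)$ each have at most $2\tau^{-2}$ elements. So $|S|\le k$. For $0\le t\le1$, the vector $f_t=m+th$ is a convex combination of $m$ and $f$. Hence $\|f_t\|\le1$ and $S(f_t)\subseteq S$.

*Stein's identity.* Fix $s$ with $|s|\le\sigma^{1/4}$. Define functions on $\Gamma$ by
$$\rho=\frac1{1+kn^{-1/4}}\sum_{\mu\in S}w_\mu(h)^2\,\overline{\chi_\mu},\qquad Q=|s|^2\|h\|^2+\operatorname{Re}(\bar s^2\rho).$$
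By (7) we have $|\rho|\le\|h\|^2$, so $Q\ge0$. With $a_t=e^{-(1-t^2)Q}$, the triples $(\pm s,a_t,S)$ are therefore parameters, and $(f_t,g)$ is admissible for both.

Put $b_t=a_te_s(Z(f_t))$. The vector $v$ belonging to $(s,a_t,S)$ and $(f_t,g)$ satisfies
$$\langle v,h\rangle=\operatorname{Av}b_t\Big(\overline{Z(h)}-i\bar s\,t\|h\|^2-is\sum_{\mu\in S}\overline{w_\mu(f_t)w_\mu(h)}\,\chi_\mu\Big).$$
By Parseval's identity, (7) and (15), the inner sum differs from $t\bar\rho$ in $L^2$ by at most
$$\sqrt2\max_\mu|w_\mu(m)|+kn^{-1/4}\le C\sigma^{-1/2}.$$
So (16) gives the first of the two estimates
$$\big|\operatorname{Av}b_t\big(\overline{Z(h)}-it(\bar s\|h\|^2+s\bar\rho)\big)\big|\le C(1+|s|)\sigma^{-1/2},$$
$$\big|\operatorname{Av}b_t\big(Z(h)-it(s\|h\|^2+\bar s\rho)\big)\big|\le C(1+|s|)\sigma^{-1/2}.$$
For the second, use $-s$ in place of $s$, which replaces $b_t$ by $\overline{b_t}$, and take complex conjugates.

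Let $\Psi(t)=\operatorname{Av}b_t$. Its derivative is
$$\Psi'(t)=\operatorname{Av}b_t\big(is\overline{Z(h)}+i\bar sZ(h)+2tQ\big).$$
This is $is$ times the first average above plus $i\bar s$ times the second. Hence
$$|\Psi(1)-\Psi(0)|\le C(1+|s|)^2\sigma^{-1/2}.$$

*The endpoints.* We have $\Psi(1)=\int e_s\,d\nu_f$. By (14) and $\|m\|^2+\|h\|^2=1$,
$$\Big|\Psi(0)-\operatorname{Av}\exp\big(-|s|^2-\operatorname{Re}(\bar s^2\rho)\big)\Big|\le C(1+|s|)\sigma^{-1/2}.$$

It remains to replace $\rho$ by $\rho_f$. We have
$$\sum_{S(f)}w_\mu(f)^2\overline{\chi_\mu}-\sum_Sw_\mu(h)^2\overline{\chi_\mu}=\sum_Sw_\mu(m)\,w_\mu(f+h)\,\overline{\chi_\mu}-\sum_{S\setminus S(f)}w_\mu(f)^2\overline{\chi_\mu}.$$
By (7) and (15), the right side has $L^2$-norm at most $C\sigma^{-1/2}+\sqrt2\,\tau$. Projection onto the unit disc is $1$-Lipschitz and fixes the values of $\rho$. So $\|\rho_f-\rho\|_{L^2}\le C\sigma^{-1/2}$. Finally, the map $\zeta\mapsto\exp(-|s|^2-\operatorname{Re}(\bar s^2\zeta))$ is $|s|^2$-Lipschitz on the unit disc. Altogether,
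$$\Big|\int e_s\,d\nu_f-\operatorname{Av}\int e_s\,d\gamma_{\rho_f(\lambda)}\Big|\le C(1+|s|)^2\sigma^{-1/2}.$$
For $|s|>\sigma^{1/4}$ this inequality is trivial. Lemma 4.4 now bounds the Wasserstein distance by $C\sigma^{-1/128}=C(\log q)^{-1/640}$. $\square$

### 4.3 Outlook

The logarithmic rate comes from the factors $e^{2\|u\|^2}$ in Lemma 4.2, which limit the noise level $\sigma$. We do not know whether Theorem 3.2 holds with a negative power of $q$. Our method does not treat prescribed thin subsets of $\Gamma$, such as the sets with few translations used in [PS19]. Random thin subsets are covered in Section 5.3. It would also be interesting to find explicit good windows.

## 5 Applications

### 5.1 Gabor frames and erasures

**Definition 5.1** ([FM12]). A frame of $N$ vectors is *$(p,K)$-numerically erasure-robust* if every subfamily of $\lceil(1-p)N\rceil$ vectors is a frame with bounds $A\le B$ satisfying $\sqrt{B/A}\le K$.

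Fix $0<p<1$ and let $g$ be good. By Corollary 3.3, the worst lower and upper frame bounds of the full Gabor frame after a proportion $p$ of erasures are
$$n\big(\ell(1-p)+o(1)\big)\qquad\text{and}\qquad n\big(1-\ell(p)+o(1)\big)$$
as $q\to\infty$. This leads to

**Theorem 5.2.** *For finite Abelian groups $G_j$ with $|G_j|\to\infty$, the following are equivalent.*

1. *$|2G_j|\to\infty$.*
2. *For every $0<p<1$ there is $K$ such that the full Gabor frame of a random window on $G_j$ is $(p,K)$-numerically erasure-robust with probability tending to one.*
3. *For every $0<p<1$ and all large $j$, some full Gabor frame on $G_j$ remains a frame after any proportion $p$ of its vectors is erased.*

*In part 2 one can take any $K>\sqrt{(1-\ell(p))/\ell(1-p)}$.*

*Proof.* We have just seen that 1 implies 2, and 2 clearly implies 3. If $|2G_j|\le q_1$ along a subsequence, then Proposition 3.1 contradicts 3 for $p=1-1/(4q_1)$. $\square$

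### 5.2 Correction of sparse errors

Suppose next that some coefficients are altered arbitrarily, at unknown positions. Put
$$t_*=\sqrt{2\log2},\qquad\delta_*=\mathbb P(|X|>t_*)=0.239\ldots$$
The event $|X|>t_*$ carries exactly half of $\mathbb E|X|$. The number $\delta_*$ is the threshold of [DMT07] for real Gaussian matrices.

**Theorem 5.3.** *Let $g$ be good, $f\in\mathbb C^G$, and $y=V_gf+e$.*

1. *If $\|e\|_0\le(\delta_*-\varepsilon)n^2$, then $f$ is the unique minimizer of $f'\mapsto\|y-V_gf'\|_1$.*
2. *If $\delta_*<\delta\le1$ and $q$ is sufficiently large in terms of $\delta$, then there is $e$ with $\|e\|_0\le\delta n^2$ for which $f$ is not a minimizer.*

The following lemma shows that the real Gaussian is again the worst case.

**Lemma 5.4.** *If $Y\sim\gamma_\rho$ with $|\rho|\le1$, then $\mathbb E\big||Y|-t_*\big|\le t_*(1-2\delta_*)$.*

*Proof of Theorem 5.3.* Let $\Lambda=\operatorname{supp}e$ have density $\delta\le\delta_*-\varepsilon$. By the triangle inequality, part 1 follows if, for every unit vector $h$, the transform $V_gh$ has more $\ell^1$-mass outside $\Lambda$ than on $\Lambda$. Theorem 3.2 and Lemma 5.4 give
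$$\operatorname{Av}(1_{\Lambda^c}-1_\Lambda)|Z_\lambda(h,g)|\ \ge\ t_*(1-2\delta)-\operatorname{Av}\big||Z_\lambda(h,g)|-t_*\big|\ \ge\ 2t_*(\delta_*-\delta)-\varepsilon\ >0 .\tag{17}$$

For part 2, let $\Lambda$ index the $\lfloor\delta n^2\rfloor$ largest values of $|V_gPg|$. Since $W_2(\nu_{Pg},\gamma_1)\le\varepsilon$, for large $q$ this set carries more than half of $\|V_gPg\|_1$. With $e=1_\Lambda V_gPg$, the vector $f+Pg$ then has a smaller residual than $f$. $\square$

### 5.3 Gabor frames of bounded redundancy

Both kinds of robustness are available with only $O(n)$ coefficients.

**Theorem 5.5.** *Let $g$ be good and $0<\delta\le\frac12$. Let $\lambda_1,\dots,\lambda_M$ be independent and uniform on $\Gamma$, and put $\varepsilon'=\varepsilon+\sqrt{n/M}$. With probability at least $9/10$, the following statements hold.*

1. *For all unit vectors $f$ and all index sets $J$ with $|J|\ge\delta M$, we have $\frac nM\sum_{j\in J}|V_gf(\lambda_j)|^2\ge\ell(\delta)-C\varepsilon'$.*
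2. *From the values $V_gf(\lambda_j)$, $\ell^1$-minimization recovers every $f$ in the presence of up to $(\delta_*-C\varepsilon')M$ arbitrary errors.*
3. *For all unit vectors $f$, we have $\frac{\sqrt n}M\sum_j|V_gf(\lambda_j)|\le1+C\varepsilon'$.*

*Proof.* Let $\varphi:\mathbb C\to\mathbb R$ be $L$-Lipschitz, and let $r_j,r_j'$ be independent random signs. The vector contraction inequality [Mau16] states that, for bounded $T\subset\mathbb C^M$,
$$\mathbb E\sup_{\zeta\in T}\sum_jr_j\varphi(\zeta_j)\le\sqrt2\,L\;\mathbb E\sup_{\zeta\in T}\sum_j\big(r_j\operatorname{Re}\zeta_j+r_j'\operatorname{Im}\zeta_j\big).$$
Together with symmetrization it gives
$$\mathbb E\sup_{\|f\|\le1}\Big(\frac1M\sum_j\varphi(Z_{\lambda_j}(f,g))-\int\varphi\,d\nu_f\Big)\le\frac{2L\sqrt{2n}}M\,\mathbb E\Big\|\sum_j(r_j+ir_j')U_{\lambda_j}g\Big\|\le4L\sqrt{n/M}.$$
The supremum is nonnegative, as $f=0$ shows. Apply Markov's inequality to it for the three $2$-Lipschitz functions
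$$(t_\delta^2-|\zeta|^2)_+,\qquad\big||\zeta|-t_*\big|,\qquad|\zeta| .$$
Part 1 follows from (8) and the inequality $|\zeta|^2\ge t_\delta^2-(t_\delta^2-|\zeta|^2)_+$. Part 2 follows as in (17), and part 3 follows from (1). $\square$

**Corollary 5.6.** *For every $0<p<1$ there is $K$ with the following property. On every group with $q\ge K$, there is a $(p,K)$-numerically erasure-robust Gabor frame with at most $Kn$ elements.*

*Proof.* Let $g$ be good and $\delta=(1-p)/4$. Fix an integer $M/n$, depending only on $p$, such that $C\varepsilon'\le\ell(\delta)/2$ for large $q$. The expected number of coinciding pairs among the $\lambda_j$ is at most $M^2/n^2$. So for large $n$ there is an outcome that satisfies Theorem 5.5 and has at most $M/4$ repetitions.

By part 3, the operator $Tx=\frac{\sqrt n}M\sum_jx_jU_{\lambda_j}g$ has norm at most $2$ from $\ell_\infty^M$ to $\mathbb C^G$. The little Grothendieck theorem [Pis12, Section 5] provides a probability vector $(p_j)$ with
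$$\|Tx\|^2\le2\|T\|^2\sum_jp_j|x_j|^2\quad\text{for all }x .$$
Keep the indices with $p_j\le2/M$, and discard repetitions. At least $M/4$ indices remain, and by duality their Gabor vectors have upper frame bound $16M/n$. By part 1, after a proportion $p$ of erasures they still have lower frame bound $\ell(\delta)M/(2n)$. $\square$

## 6 Appendix

### 6.1 Proof of Lemma 2.1

For $\mu\ne0$, the function $g\mapsto V_gg(\mu)$ is $2$-Lipschitz on the sphere. Its mean is zero because $\operatorname{tr}\pi(\mu)=0$. So (6) and a union bound over $\mu$ give the first property.

Inequality (6) also gives $\mathbb E|V_gg(\mu)|^4\le Cn^{-2}$ for $\mu\neq0$, whence $\mathbb E\|V_gg\|_4\le C$. Moreover,
$$\|V_gf\|_4^2\le\|V_gf\|_2\|V_gf\|_\infty\le\sqrt n\,\|f\|^2\|g\|^2 .$$
Thus $g\mapsto\|V_gg\|_4$ is $2n^{1/4}$-Lipschitz on the sphere, and (6) with $t=n^{-1/4}$ gives the second property. $\square$

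### 6.2 Proof of Lemma 4.2

We may assume $u\ne0$. Put $N_\lambda=2\operatorname{Re}\langle z,U_\lambda u\rangle$ and $\alpha=|V_uu|/\|u\|^2$. Then $0\le\alpha\le1$ and $\operatorname{Av}\alpha^2=1/n$. The covariance $r=\mathbb EN_\lambda N_{\lambda'}$ satisfies $|r|\le2\|u\|^2\alpha(\lambda-\lambda')$. Since $\mathcal E_\lambda=\exp(iN_\lambda+\frac12\mathbb EN_\lambda^2)$, we have
$$\mathbb E(\mathcal E_\lambda-1)\overline{(\mathcal E_{\lambda'}-1)}=e^r-1,$$
$$\mathbb E(\mathcal E_\lambda-1-iN_\lambda)\overline{(\mathcal E_{\lambda'}-1-iN_{\lambda'})}=e^r-1-r .$$
These are bounded in modulus by $e^{2\|u\|^2}\alpha(\lambda-\lambda')$ and $e^{2\|u\|^2}\alpha(\lambda-\lambda')^2$, respectively.

*Part 1.* This follows from the first bound and $\operatorname{Av}\alpha\le n^{-1/2}$.

*Part 2.* The second bound and flatness give
$$\mathbb E\big\|\sqrt n\operatorname{Av}b\,(\mathcal E_\lambda-1-iN_\lambda)U_\lambda g\big\|^2\le e^{2\|u\|^2}\,n\operatorname{Av}\alpha^2|V_gg|\le e^{2\|u\|^2}\big(n^{-1}+n^{-1/4}\big).$$
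Since $N_\lambda=\langle z,U_\lambda u\rangle+\langle U_\lambda u,z\rangle$, it remains to estimate
$$I=\mathbb E\big\|\sqrt n\operatorname{Av}b\,\langle U_\lambda u,z\rangle U_\lambda g\big\|^2=n\big\|\operatorname{Av}b\;U_\lambda u\otimes U_\lambda g\big\|^2 .$$
The choice of $\omega_\lambda$ gives $(U_\lambda\otimes U_\lambda)(U_\mu\otimes U_\mu)=\chi_\mu(\lambda)\,U_{\lambda+\mu}\otimes U_{\lambda+\mu}$. Expanding the square, we get
$$I=n\operatorname{Av}_\mu\psi(\mu)\langle U_\mu u,u\rangle\langle U_\mu g,g\rangle,\qquad\psi(\mu)=\operatorname{Av}_\lambda b(\lambda+\mu)\overline{b(\lambda)\chi_\mu(\lambda)} .$$

To bound $\psi$, write $b(x,\xi)=\sum_{t\in G}\beta(x,t)\xi(t-x)$, and put $E(t)=\operatorname{Av}_x|\beta(x,t)|^2$. Then $\sum_tE(t)=\|b\|_{L^2}^2\le1$. Averaging over $\xi$ yields
$$\psi(y,\eta)=\sum_t\eta(t-y)\operatorname{Av}_x\beta(x+y,t)\overline{\beta(x,t-2y)} .$$
By Parseval's identity in $\eta$ and the Cauchy–Schwarz inequality in $x$,
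$$\operatorname{Av}|\psi|^2\le\operatorname{Av}_y\sum_tE(t)E(t-2y)\le\frac1q .$$
The last step uses that $2y$ is uniformly distributed on $2G$. Since $|\psi|\le1$, also $\operatorname{Av}|\psi|^4\le1/q$. Hölder's inequality now gives
$$I\le n\,(\operatorname{Av}|\psi|^4)^{1/4}(\operatorname{Av}|V_gg|^4)^{1/4}(\operatorname{Av}|V_uu|^2)^{1/2}\le C_0\,q^{-1/4}\|u\|^2 .$$

*Part 3.* Let $\partial_t,\bar\partial_t$ be the Wirtinger derivatives with respect to $z(t)$. In $L^2$ of the Gaussian measure, the adjoint of $\partial_t$ is $\partial_t^*=z(t)-\bar\partial_t$. The commutator $[\partial_{t'},\partial_t^*]$ is $1$ if $t=t'$ and $0$ otherwise. So for smooth bounded functions $\phi_t$ with bounded derivatives,
$$\mathbb E\Big|\sum_t\partial_t^*\phi_t\Big|^2=\sum_t\mathbb E|\phi_t|^2+\sum_{t,t'}\mathbb E\,\partial_{t'}\phi_t\,\overline{\partial_t\phi_{t'}}\le\sum_t\mathbb E|\phi_t|^2+\sum_{t,t'}\mathbb E|\partial_{t'}\phi_t|^2 .$$

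Apply this to each row of the matrix $A=\operatorname{Av}b\,\mathcal E_\lambda U_\lambda^*$. Since $\bar\partial_t\mathcal E_\lambda=i(U_\lambda u)(t)\,\mathcal E_\lambda$, we obtain
$$\mathbb E\big\|Az-i(\operatorname{Av}b\,\mathcal E_\lambda)u\big\|^2\le\mathbb E\|A\|_{HS}^2+\sum_t\mathbb E\|\partial_tA\|_{HS}^2 .$$
The $U_\lambda^*$ are orthogonal with squared norm $n$. Also $|\mathcal E_\lambda|=e^{\|u\|^2}$ and $\sum_t|\partial_t\mathcal E_\lambda|^2=\|u\|^2e^{2\|u\|^2}$. Hence the right side is at most $(1+\|u\|^2)e^{2\|u\|^2}/n$. $\square$

### 6.3 Proof of Lemma 4.4

Put $r=\vartheta^{1/8}$, and convolve both measures with the law of $rN$, where $N\sim\gamma_0$. By Fourier inversion, the resulting densities differ pointwise by at most
$$C\vartheta\int_{\mathbb C}(1+|s|)^2e^{-r^2|s|^2}\,ds\le Cr^4 .$$
Outside the disc of radius $1/r$, each smoothed measure has mass at most $2r^2$. So their total variation distance is at most $Cr^2$.

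Hence we can couple $Z\sim\nu$, $Y\sim\nu'$ and $N,N'\sim\gamma_0$ so that $Z+rN=Y+rN'$ with probability at least $1-Cr^2$. Then $\mathbb P(|Z-Y|>\sqrt r)\le Cr$. Since $\mathbb E|Z|^2=\mathbb E|Y|^2=1$ and $\mathbb E|Y|^4\le3$, Hölder's inequality gives
$$\mathbb E|Z-Y|^2=2\operatorname{Re}\mathbb E(Y-Z)\bar Y\le2\sqrt r+4(3Cr)^{1/4}\le Cr^{1/4}.\qquad\square$$

### 6.4 Proof of Lemma 5.4

Write $(X,X')=R(\cos\phi,\sin\phi)$ with $R$ and $\phi$ independent. For $0<y\le1$ put
$$H(y)=\mathbb E\big|R\sqrt y-t_*\big|=t_*-\sqrt{\pi y/2}+2\int_{t_*}^\infty e^{-r^2/(2y)}\,dr .$$
With $x=t_*/\sqrt y\ge t_*>1$, differentiation gives
$$4y^{3/2}H''(y)=\sqrt{\pi/2}\,\big(1-2\,\mathbb P(|X|>x)\big)+2(x^3-x)e^{-x^2/2}>0 .$$
So $H$ is convex, and (5) implies
$$\mathbb E\big||Y|-t_*\big|=\mathbb EH\big(\theta\cos^2\phi+(1-\theta)\sin^2\phi\big)\le\mathbb EH(\cos^2\phi)=\mathbb E\big||X|-t_*\big| .$$
The events $|X|>t_*$ and $|X|\le t_*$ contribute equally to $\mathbb E|X|$. Therefore the last expectation equals $t_*(1-2\delta_*)$. $\square$
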